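\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\simp}{\mathrm{simp}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}

\title{A comparison theorem for toric $g$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley conjectured that the toric $h$-vector of every polyhedral homology sphere is unimodal. This is known for convex polytopes and for simplicial spheres, by unrelated methods. We prove a common generalization: the conjecture holds whenever the nonsimplicial part of the sphere can be modeled on convex polytopes, with no condition on the rest. The same argument gives the unimodality of local $h$-vectors for a class of nonregular triangulations. Here no Lefschetz property of the local face module accounts for the inequalities, since that module can have submodules that are not top-heavy. The general conjecture remains open.
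\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $d\ge 2$ be an integer. A \emph{homology sphere of rank $d$} is a finite simplicial complex of dimension $d-1$ in which the link of every face $\tau$, including the empty face, has the $\mathbb{F}_2$-homology of a sphere of dimension $d-1-|\tau|$. Let $\Sigma$ be a finite graded lattice of rank $d+1$ with its top element removed. We say that $\Sigma$ is a \emph{polyhedral sphere of rank $d$} if the order complex of $\Sigma\setminus\{\hat 0\}$ is a homology sphere, that is, if the lattice is Gorenstein* over $\mathbb{F}_2$. The elements of $\Sigma$ are its \emph{faces}, the atoms are its \emph{vertices}, and the order ideals are its \emph{subcomplexes}. The \emph{toric $h$-polynomial} of $\Sigma$ is
\begin{equation}\label{eq:toric}
h(\Sigma;t)=\sum_{k=0}^d h_k(\Sigma)\,t^k=\sum_{\sigma\in\Sigma} g_\sigma(t)\,(t-1)^{d-\rk\sigma}.
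\end{equation}
Here $g_{\hat 0}=1$, and otherwise $g_\sigma$ is the part of $(1-t)\,h(\partial\sigma;t)$ of degree less than $\frac12\rk\sigma$, where $\partial\sigma$ is the polyhedral sphere of faces strictly below $\sigma$. One has $h_k=h_{d-k}$, and for simplicial complexes one recovers the usual $h$-vector \cite{Sta87}. We set
\[
g_k(\Sigma)=h_k(\Sigma)-h_{k-1}(\Sigma)\ \ \text{for $1\le k\le d/2$.}
\]

Stanley conjectured that the numbers $g_k(\Sigma)$ are always nonnegative \cite[Section 4]{Sta87}. The two principal known cases are the following.
\begin{enumerate}\itemsep 5pt
\item When $\Sigma$ is the boundary of a convex polytope, $h(\Sigma;t)$ is the Hilbert series of its intersection cohomology. By Karu's theorem \cite{Kar04}, this is a Lefschetz module in the sense of Amini, Huh, and Larson \cite{AHL}. The proof rests on convexity.
\item When $\Sigma$ is simplicial, the conjecture is part of the $g$-theorem of Adiprasito and of Papadakis and Petrotou \cite{Adi18,PP20}. The proof places the vertices in generic position, which is incompatible with nonsimplicial faces.
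\end{enumerate}

Our first result contains both cases. A face $\sigma$ is \emph{simplicial} if the interval $[\hat 0,\sigma]$ is Boolean. Let $W$ be the set of vertices that lie in some nonsimplicial face, and define the \emph{singular part} of $\Sigma$ by
\[
\Sigma_{\sing}=\{\sigma\in\Sigma \mid \text{every vertex of $\sigma$ is in $W$}\}.
\]

\begin{theorem}[Unimodality]\label{thmToric}
Let $\Sigma$ be a polyhedral sphere of rank $d$. Suppose that each connected component of $\Sigma_{\sing}$ is isomorphic to a subcomplex of the boundary of a $d$-dimensional convex polytope. Then
\[
1=h_0(\Sigma)\le h_1(\Sigma)\le\cdots\le h_{\lfloor d/2\rfloor}(\Sigma).
\]
\end{theorem}

Different components may use different polytopes. The sphere $\Sigma$ need not be piecewise linear and need not come from a fan, so it may have no intersection cohomology in the usual sense. When it does come from a complete fan, the $h_k$ are the dimensions of the graded pieces of the intersection cohomology \cite{BBFK,BL03,Kar04}, and we obtain the following.

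\begin{corollary}\label{corFans}
Let $\Sigma$ be a complete fan in $\mathbb{R}^d$. If each connected component of $\Sigma_{\sing}$ is a subfan of a projective fan, then the intersection cohomology Betti numbers of $\Sigma$ in even degrees are unimodal.
\end{corollary}

We turn to the relative setting. A \emph{triangulation} of the simplex on a $d$-element set $V$ is a simplicial complex $\Gamma$ with an order-preserving \emph{carrier} map $\Gamma\to 2^V$ such that, for each $F\subseteq V$, the faces with carrier contained in $F$ form a ball $\Gamma_F$ of dimension $|F|-1$ whose interior faces are those with carrier $F$. It is \emph{vertex-induced} if the carrier of every face is the union of the carriers of its vertices, and it is \emph{regular} if it is the projection of the lower boundary of a convex polytope. Its \emph{local $h$-polynomial} is
\begin{equation}\label{eq:local}
\ell(\Gamma;t)=\sum_{k=0}^d\ell_k(\Gamma)\,t^k=\sum_{F\subseteq V}(-1)^{d-|F|}\,h(\Gamma_F;t),
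\end{equation}
where $h(\Gamma_F;t)=\sum_{\tau\in\Gamma_F}t^{|\tau|}(1-t)^{|F|-|\tau|}$. Stanley showed that $\ell_k=\ell_{d-k}$, and that the $\ell_k$ are unimodal when $\Gamma$ is regular \cite{Sta92}. In \cite[Section 3.2]{AHL}, the latter statement is derived from the decomposition theorem for Lefschetz modules.

Athanasiadis asked whether unimodality holds for all vertex-induced triangulations \cite[Question 3.5]{Ath12}. It does when $d\le 5$ \cite{LS}, and when the boundary of every $\Gamma_F$ is an induced subcomplex \cite{JMS,AY21,Ath22}. We show that regularity matters only for the faces spanned by boundary vertices.

\begin{theorem}[Local unimodality]\label{thmLocal}
Let $\Gamma$ be a triangulation of the simplex on $V$. Suppose that there is a regular triangulation $\Gamma'$ such that $\Gamma_F=\Gamma'_F$ for all $F\neq V$, and such that every face of $\Gamma$ without an interior vertex is a face of $\Gamma'$. Then
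\[
0=\ell_0(\Gamma)\le\ell_1(\Gamma)\le\cdots\le\ell_{\lfloor d/2\rfloor}(\Gamma).
\]
\end{theorem}

There is a natural candidate for a module that would explain these inequalities. Let $\Gamma$ be vertex-induced, and let $\Bbbk[\Gamma]$ be its face ring over a field $\Bbbk$. A linear system of parameters $(\theta_i)_{i\in V}$ is \emph{special} if $\theta_i$ involves only vertices whose carrier contains $i$. The \emph{local face module} $L_\theta(\Gamma)$ is the image in $\Bbbk[\Gamma]/(\theta)$ of the ideal generated by the interior faces. It has Hilbert series $\ell(\Gamma;t)$ and a nondegenerate invariant pairing between the degrees $k$ and $d-k$ \cite[Theorem 4.6 and Corollary 4.19]{Sta92}.

Larson and Stapledon conjectured that $L_\theta(\Gamma)$ has the hard Lefschetz property for generic special $\theta$ in characteristic zero \cite[Conjecture 1.8]{LS}. This would make every graded submodule $N$ \emph{top-heavy}, meaning that $\dim N^k\le\dim N^j$ for $k\le j\le d-k$; compare \cite[Section 3.1]{AHL}.

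\begin{theorem}[Failure of top-heaviness]\label{thmHeavy}
For every $r\ge 1$, there are an even integer $d$ and a vertex-induced triangulation $\Gamma$ satisfying the hypotheses of Theorem~\ref{thmLocal} with the following property. Over any field and for any special linear system of parameters, $L_\theta(\Gamma)$ has a graded submodule $N$ such that
\[
\dim N^{d/2-r}>\dim N^{j}\ \ \text{for all $j>d/2-r$.}
\]
\end{theorem}

Thus no form of positive degree is injective on $L^{d/2-r}_\theta(\Gamma)$, and neither is any square matrix of such forms of a common degree. In particular, the conjecture of Larson and Stapledon is false, and Theorem~\ref{thmLocal} cannot be proved by a Lefschetz theorem for local face modules.

We deduce Theorems~\ref{thmToric} and~\ref{thmLocal} from a comparison between different spheres. For a simplicial complex $X$, choose linear forms $\theta_1,\ldots,\theta_d,\eta$ whose coefficients are algebraically independent elements of a field $\mathbb{K}$ of characteristic zero. Set
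\[
A(X)=\mathbb{K}[X]/(\theta_1,\ldots,\theta_d)\ \ \text{and}\ \
c_k(X)=\dim\Big(A^{d-k}(X)\big/\eta^{d-2k+1}A^{k-1}(X)\Big).
\]
For a set of vertices $U$, we write $X[U]$ for the subcomplex induced on $U$, and $X\setminus U$ for the subcomplex induced on its complement.

\begin{theorem}[Comparison]\label{thmComparison}
Let $\Delta,\Delta_1,\ldots,\Delta_q$ be homology spheres of rank $d$. Let $U_1,\ldots,U_q$ be disjoint sets of vertices of $\Delta$, let $C_\alpha\subseteq U_\alpha$, and let $C$ be the union of the $C_\alpha$. Suppose that
\begin{enumerate}\itemsep 3pt
\item[(C1)] no edge of $\Delta$ joins $U_\alpha$ to $U_\beta$ for $\alpha\ne\beta$,
\item[(C2)] every neighbor in $\Delta$ of a vertex of $C_\alpha$ lies in $U_\alpha$, and
\item[(C3)] $\Delta[U_\alpha]$ is a subcomplex of $\Delta_\alpha$.
\end{enumerate}
Then, for $1\le k\le d/2$, we have
\[
g_k(\Delta)-c_k(\Delta\setminus C)\ \ge\ \sum_{\alpha}\Big(g_k(\Delta_\alpha)-c_k(\Delta_\alpha\setminus C_\alpha)\Big).
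\]
\end{theorem}

Theorem~\ref{thmComparison} is proved in generic position. On its right-hand side, specializing the linear forms can only increase $c_k$, so each $\Delta_\alpha$ can afterwards be treated by convexity. The two methods are therefore never required to work for the same linear forms.

We do not settle Stanley's conjecture or Athanasiadis' question in general. Our results give nothing new for a sphere with $\Sigma_{\sing}=\Sigma$, or for a triangulation without interior vertices.

Section~\ref{sec:examples} discusses the hypotheses through examples. In Section~\ref{sec:practice}, we derive Theorems~\ref{thmToric} and~\ref{thmLocal} from Theorem~\ref{thmComparison}. Theorem~\ref{thmHeavy} is proved in Section~\ref{sec:heavy}, and Theorem~\ref{thmComparison} in Section~\ref{sec:proof}.

Karu's theorem and the $g$-theorem are inputs to our proofs. Testing a class on vertex links is a standard device; see \cite{AY21} for its use on balls with induced boundary. What we add is the transfer of the surviving class to a second sphere by Poincar\'e duality. The construction in Section~\ref{sec:heavy} starts from joins of stellar subdivisions, which Larson and Stapledon used to obtain counterexamples in positive characteristic \cite{LS}. The principle that a dense subcomplex obstructs Lefschetz properties goes back to Kalai and Sarkaria, and is applied to rational homology spheres in \cite[Appendix B]{AH26}.

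\section{Examples}\label{sec:examples}

\begin{example}
Let $P$ be a $d$-dimensional polytope, and let $B$ be a $(d-1)$-dimensional simplicial ball in $\partial P$. Replace $B$ by any simplicial ball $B'$ with the same boundary, subject only to the condition that every face of $B'$ without an interior vertex is a face of $B$. The result $\Sigma$ is a polyhedral sphere: the vertices shared by a face of $B'$ and a face $\sigma$ outside $B$ span a face of $B$, hence a face of $\sigma$. Since $\Sigma_{\sing}$ is a subcomplex of $\partial P$, Theorem~\ref{thmToric} applies. The ball $B'$ may be knotted, and it may have far fewer faces than $B$, so the numbers $g_k$ can go down as well as up.
\end{example}

\begin{example}
Suppose that the nonsimplicial facets of $\Sigma$ are isomorphic to polytopes, and that no two of them share a vertex or are joined by an edge. Then the components of $\Sigma_{\sing}$ are these facets. Each lies in the boundary of the pyramid over itself, so Theorem~\ref{thmToric} applies, with a different polytope for each component.
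\end{example}

\begin{example}
Partition $V$ into at least two nonempty sets $V_a$, and let $\Gamma'$ be a join of regular triangulations of the simplices on the $V_a$. Let $\Gamma$ be any vertex-induced triangulation with $\Gamma_F=\Gamma'_F$ for $F\ne V$. A face of $\Gamma$ without an interior vertex is a union of faces of the complexes $\Gamma_{V_a}$, and so it is a face of $\Gamma'$. Theorem~\ref{thmLocal} therefore applies to every such $\Gamma$. The triangulations of Theorem~\ref{thmHeavy} are of this kind.
\end{example}

\begin{example}
The last hypothesis of Theorem~\ref{thmLocal} cannot be omitted, as \cite[Example 3.4]{Ath12} shows. Let $V=\{1,2,3,4\}$. Glue the tetrahedra $1234$ and $1235$, give the vertex $5$ the carrier $123$, and subdivide $1235$ at a new interior vertex. The resulting triangulation $\Gamma$ has the same boundary as the stellar subdivision $\Gamma'$ of the face $123$, but $\ell(\Gamma;t)=t+t^3$. The triangle $123$ is a face of $\Gamma$ and not of $\Gamma'$.
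\end{example}

\section{The comparison theorem in practice}\label{sec:practice}

Throughout this section, $1\le k\le d/2$ and $e=d-2k+1$. We use two elementary facts.

\begin{lemma}\label{lem:specialization}
For any linear forms $\theta_1,\ldots,\theta_d,\eta$ over a field $\Bbbk$ of characteristic zero,
\[
c_k(X)\le\dim\big(\Bbbk[X]/(\theta_1,\ldots,\theta_d,\eta^e)\big)^{d-k}.
\]
\end{lemma}

\begin{proof}
The right-hand side is the corank of a matrix whose entries are integer polynomials in the coefficients of the linear forms. It is smallest when these coefficients are algebraically independent.
\end{proof}

\begin{lemma}\label{lem:subsphere}
If one homology sphere is a subcomplex of another of the same rank, then the two are equal.
\end{lemma}

\begin{proof}
A homology sphere is pure, and its only nonzero top-dimensional cycle over $\mathbb{F}_2$ is the sum of all its facets.
\end{proof}

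\subsection{Polyhedral spheres}

The simplicial faces of a polyhedral sphere $\Sigma$ form a simplicial complex, which we denote by $\Sigma_{\simp}$.

\begin{lemma}\label{lem:polytope}
For a $d$-dimensional polytope $P$, we have $c_k\big((\partial P)_{\simp}\big)\le g_k(\partial P)$.
\end{lemma}

\begin{proof}
Place the origin in the interior of $P$, and consider the fan of cones over the faces of $P$. Let $\theta_1,\ldots,\theta_d$ be the coordinate functions, and let $\eta$ be a strictly convex piecewise linear function. The intersection cohomology sheaf of the fan is a flabby sheaf of modules over the piecewise polynomial functions, and on a simplicial subfan it is the sheaf of piecewise polynomial functions itself \cite{BBFK,BL03}. Its module of global sections modulo $(\theta)$ is $\IH(P)$. Restriction of sections thus gives a surjection
\[
\IH(P)\longrightarrow\mathbb{R}[(\partial P)_{\simp}]/(\theta)
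\]
that commutes with $\eta$. By \cite{Kar04}, we have $\dim\IH^i(P)=h_i(\partial P)$, and $\eta^{d-2i}$ maps $\IH^i(P)$ isomorphically onto $\IH^{d-i}(P)$ for $i\le d/2$. Hence $\IH^{d-k}(P)/\eta^e\IH^{k-1}(P)$ has dimension $g_k(\partial P)$, and we conclude by Lemma~\ref{lem:specialization}.
\end{proof}

Let $\Sigma^\sharp$ be the simplicial complex obtained from $\Sigma$ by subdividing only the nonsimplicial faces. It has a new vertex $v_\sigma$ for each nonsimplicial face $\sigma$, and its faces are the sets
\[
\tau\cup\{v_{\sigma_1},\ldots,v_{\sigma_n}\},\ \ \text{where $n\ge 0$ and $\tau<\sigma_1<\cdots<\sigma_n$,}
\]
with $\tau$ simplicial, possibly empty, and the $\sigma_i$ nonsimplicial. Stellar subdivisions at the nonempty faces of $\Sigma_{\simp}$, in order of decreasing dimension, turn $\Sigma^\sharp$ into the order complex of $\Sigma\setminus\{\hat0\}$. Therefore $\Sigma^\sharp$ is a homology sphere. Grouping its faces according to $\sigma_n$ in \eqref{eq:toric}, we get
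\begin{equation}\label{eq:difference}
g_k(\Sigma^\sharp)-g_k(\Sigma)=\sum_{\sigma\ \text{nonsimplicial}}\epsilon_k(\sigma),
\end{equation}
where the integer $\epsilon_k(\sigma)$ depends only on $k$, $d$, and the interval $[\hat0,\sigma]$.

\begin{proof}[Proof of Theorem~\ref{thmToric}]
Let $K_1,\ldots,K_q$ be the components of $\Sigma_{\sing}$, and identify $K_\alpha$ with a subcomplex of $\partial P_\alpha$ for a $d$-dimensional polytope $P_\alpha$.

We first arrange that every nonsimplicial face of $\partial P_\alpha$ lies in $K_\alpha$. Let $\sigma\in K_\alpha$ be nonsimplicial. The faces of $\Sigma$ above $\sigma$ are nonsimplicial, so they lie in $K_\alpha$. By Lemma~\ref{lem:subsphere}, applied to the order complexes of the faces strictly above $\sigma$ in $\Sigma$ and in $\partial P_\alpha$, they are all the faces of $\partial P_\alpha$ above $\sigma$. Consequently, a face of $\partial P_\alpha$ outside $K_\alpha$ contains no nonsimplicial face of $K_\alpha$. Now perform stellar subdivisions at the nonsimplicial faces outside $K_\alpha$, in order of decreasing dimension. The result is the boundary of a polytope \cite{ES74}, it contains $K_\alpha$, and each of its new faces is an iterated pyramid over a simplex. We replace $P_\alpha$ by this polytope.

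Set $\Delta=\Sigma^\sharp$ and $\Delta_\alpha=(\partial P_\alpha)^\sharp$. Let $C_\alpha$ be the set of new vertices $v_\sigma$ with $\sigma\in K_\alpha$, and let $U_\alpha$ be the union of $C_\alpha$ with the vertex set of $K_\alpha$. Conditions (C1), (C2), and (C3) follow from the definition of $\Sigma_{\sing}$. Moreover,
\[
\Delta\setminus C=\Sigma_{\simp}\ \ \text{and}\ \ \Delta_\alpha\setminus C_\alpha=(\partial P_\alpha)_{\simp}.
\]
By \eqref{eq:difference}, we have
\[
g_k(\Delta)-g_k(\Sigma)=\sum_\alpha\Big(g_k(\Delta_\alpha)-g_k(\partial P_\alpha)\Big).
\]
Subtracting this from the inequality of Theorem~\ref{thmComparison} gives
\[
g_k(\Sigma)\ \ge\ c_k(\Sigma_{\simp})+\sum_\alpha\Big(g_k(\partial P_\alpha)-c_k\big((\partial P_\alpha)_{\simp}\big)\Big).
\]
Every term on the right is nonnegative by Lemma~\ref{lem:polytope}.
\end{proof}

\subsection{Triangulations of simplices}

We use the following form of the relative hard Lefschetz theorem \cite[Theorem 1.9]{LS}. Let $\Gamma$ be a regular triangulation of a simplex with $n$ vertices, let $\theta$ be a generic special linear system of parameters in characteristic zero, and let $\eta$ be the sum of the variables. Then
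\begin{equation}\label{eq:RHL}
\eta^{n-2i}\colon L^i_\theta(\Gamma)\longrightarrow L_\theta^{n-i}(\Gamma)\ \ \text{is an isomorphism for all $i\le n/2$.}
\end{equation}

\begin{lemma}\label{lem:regular}
For a regular triangulation $\Gamma$ of the simplex on $V$, we have
\[
c_k(\Gamma)\le\ell_k(\Gamma)-\ell_{k-1}(\Gamma).
\]
\end{lemma}

\begin{proof}
Take $\theta$ and $\eta$ as in \eqref{eq:RHL}. Each $\Gamma_F$ is regular, the $\theta_i$ with $i\notin F$ vanish on it, and the others restrict to a generic special system. List the subsets of $V$ as $F_1,F_2,\ldots$ in order of increasing size, and set
\[
R_0=0\ \ \text{and}\ \ R_p=\Bbbk[\Gamma_{F_1}\cup\cdots\cup\Gamma_{F_p}]/(\theta).
\]
The kernel of the surjection $R_p\to R_{p-1}$ is spanned by the monomials whose support has carrier $F_p$, so restriction maps it onto $L_\theta(\Gamma_{F_p})$. These maps are all isomorphisms, because
\[
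\dim\Bbbk[\Gamma]/(\theta)=h(\Gamma;1)=\sum_{F\subseteq V}\ell(\Gamma_F;1)
\]
by \eqref{eq:local}. Thus $\Bbbk[\Gamma]/(\theta)$ has a filtration by ideals with graded pieces $L_\theta(\Gamma_F)$.

Consider the map $\eta^e$ from degree $k-1$ to degree $d-k$ on each piece. If $F\ne V$, then $|F|-(d-k)\le k-1$, so it is surjective by \eqref{eq:RHL}. If $F=V$, it is injective, and its cokernel has dimension $\ell_k(\Gamma)-\ell_{k-1}(\Gamma)$. Dimensions of cokernels are subadditive along a filtration, so Lemma~\ref{lem:specialization} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLocal}]
Let $\Delta$ and $\Delta_1$ be the spheres obtained from $\Gamma$ and $\Gamma'$ by coning off their common boundary with a new vertex $v$. We have $h(\Delta;t)=h(\Gamma;t)+t\,h(\partial\Gamma;t)$, and similarly for $\Delta_1$, so \eqref{eq:local} gives
\[
h(\Delta;t)-h(\Delta_1;t)=\ell(\Gamma;t)-\ell(\Gamma';t).
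\]
Let $C_1=\{v\}$, and let $U_1$ consist of $v$ and the boundary vertices. Our hypothesis is condition (C3), and Theorem~\ref{thmComparison} yields
\[
\ell_k(\Gamma)-\ell_{k-1}(\Gamma)\ \ge\ c_k(\Gamma)+\Big(\ell_k(\Gamma')-\ell_{k-1}(\Gamma')-c_k(\Gamma')\Big).
\]
The right-hand side is nonnegative by Lemma~\ref{lem:regular}.
\end{proof}

\section{A local face module that is not top-heavy}\label{sec:heavy}

We now prove Theorem~\ref{thmHeavy}. The Hilbert function of a tensor product of four rings $\Bbbk[\xi]/(\xi^{m+1})$ grows by $m+1$ as it reaches its middle degree. We will delete faces from a join of four spheres, at a cost to the Hilbert function that is independent of $m$. This leaves enough room to embed the join of the remaining complex with a dense skeleton, which shifts the growth past degree $d/2$.

For a finite set $F$, write $\overline F$ for the simplex on $F$ and $\partial F$ for its boundary. Fix $r\ge1$, and choose integers
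\[
s=r+4,\qquad D=\binom{9s}{4},\qquad m\ge D\ \text{even},\qquad u=\frac m2+1-s.
\]
Note that $u>s$. Let $E=\{1,\ldots,4m+4\}$, and let $E_1,\ldots,E_4$ be its residue classes modulo $4$. Let $H$ be a set of $n$ further vertices, where $n$ will be chosen large. Define
\begin{align*}
\Lambda&=\partial E_1*\partial E_2*\partial E_3*\partial E_4,\\
K&=\{\sigma\in\Lambda\mid \text{$|\sigma\cap E_a|<u$ for some $a$}\},\\
K'&=\{\tau\subseteq H\mid |\tau|\le s\}.
\end{align*}

\subsection{An embedding}

\begin{lemma}\label{lem:embedding}
There is a geometric triangulation of the simplex $\overline E$ that does not subdivide $\partial E$ and that contains $K*K'$ as a subcomplex.
\end{lemma}

\begin{proof}
Let $Y\subseteq\mathbb{R}^E$ be the $2s$-dimensional space of polynomial functions of degree less than $2s$. Divide $E$ into $m+1$ blocks of four consecutive integers. A nonzero $p\in Y$ has at most $2s-1$ real roots, so it has constant nonzero sign on at least $m+2-2s=2u$ of the blocks. Hence one of the sets $\{p>0\}$ and $\{p<0\}$ contains $u$ elements of every $E_a$, and is not a face of $K$.

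The space $Y$ contains the constant function, so we may choose vectors $p_w\in Y$ for $w\in H$ that have positive coordinates, any $2s$ of which are linearly independent. Send the vertices in $E$ to the standard basis vectors, and send $w$ to $p_w$. Suppose that
\[
x+p=x'+p',
\]
where $x$ and $x'$ are nonnegative vectors supported on faces of $K$, and $p$ and $p'$ are nonnegative combinations of the $p_w$ over faces of $K'$. The positive and negative sets of $p-p'=x'-x$ are faces of $K$, so $p=p'$ and $x=x'$. The coefficients of the $p_w$ then agree as well. Moreover, $x+p$ has positive coordinates unless $p=0$.

After rescaling, $\partial E\cup(K*K')$ is therefore a geometric simplicial complex in the standard simplex. Every finite geometric simplicial complex in a Euclidean space is a subcomplex of a geometric triangulation of a convex ball; see \cite[Theorem I.2.A]{Bin83} and \cite[Section 3]{AB14}. The simplices of this extension that lie in $\overline E$ form the required triangulation.
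\end{proof}

\subsection{The triangulation}

Let $Z=\{z_1,\ldots,z_4\}$ and $T=\{v_1,\ldots,v_4\}$ be sets of new vertices, and put
\[
V=E\sqcup Z\ \ \text{and}\ \ d=|V|=4m+8.
\]
Let $\Gamma'$ be the triangulation of $\overline V$ given by the stellar subdivisions of the four faces $E_a$, with new vertices $v_a$. It is regular, and
\[
\Gamma'=\overline{T\cup Z}*\Lambda\ \ \text{and}\ \ \partial\Gamma'=\partial(T\cup Z)*\Lambda.
\]

The join of the four spheres $\partial(E_a\cup\{z_a\})$ has $E$ as a facet. Subdivide this facet as in Lemma~\ref{lem:embedding}, and then make stellar subdivisions at $E_1,\ldots,E_4$, using vertices not in $T$. We obtain a piecewise linear sphere $\Theta$ that contains $K*K'$ and satisfies $\Theta[E\cup Z]=\overline Z*\Lambda$. By Lemma~\ref{lem:subsphere}, the link of $Z$ in $\Theta$ is $\Lambda$.

Let $v_0$ be one more vertex. In the piecewise linear sphere $\partial(T\cup\{v_0\})*\Theta$, the closed star of the face $T\cup Z$ is $\Gamma'$. Define $\Gamma$ to be the subcomplex of faces that do not contain $T\cup Z$. It is a ball with boundary $\partial\Gamma'$ by \cite[Corollary 3.13]{RS72}. We give the boundary faces their carriers in $\Gamma'$, and all other faces the carrier $V$. The construction shows that
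\[
\Gamma[T\cup E\cup Z]=\partial\Gamma'\ \ \text{and}\ \ \overline T*K*K'\subseteq\Gamma.
\]
By the first identity, every interior face has an interior vertex. Hence $\Gamma$ is vertex-induced and satisfies the hypotheses of Theorem~\ref{thmLocal}.

\subsection{A quotient of the local face module}

\begin{proof}[Proof of Theorem~\ref{thmHeavy}]
Let $\theta$ be a special linear system of parameters for $\Bbbk[\Gamma]$. For $i\in E_a$, the only boundary vertices whose carrier contains $i$ are $i$ and $v_a$, so
\[
\theta_i=\alpha_ix_i-\beta_ix_{v_a}+(\text{terms in the interior vertices}).
\]
The restrictions of a linear system of parameters to a face $\tau$ span a space of dimension $|\tau|$ \cite[Lemma III.2.4]{Sta96}. Applying this to the faces $\{i\}$ and $(E_a\setminus\{i\})\cup\{v_a\}$ shows that $\alpha_i\ne0$ and $\beta_i\ne0$.

Write $\theta_i|_H$ for the part of $\theta_i$ in the variables indexed by $H$. Let $B$ be the quotient of $\Bbbk[x_w\mid w\in H]$ by the squares of the variables, the monomials of degree $s+1$, and the four forms $\theta_z|_H$ with $z\in Z$. Set
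\[
b=\dim B^s\ \ \text{and}\ \ b'=\dim B-b,
\]
so that
\begin{equation}\label{eq:dense}
b\ge\binom ns-4\binom n{s-1}\ \ \text{and}\ \ b'\le\sum_{i<s}\binom ni.
\end{equation}
For $i\in E_a$, let $\lambda_i=\alpha_i^{-1}(\beta_i\xi_a-\theta_i|_H)$ in $B[\xi_1,\ldots,\xi_4]$, and define
\[
\widetilde R=B[\xi_1,\ldots,\xi_4]\Big/\Big(\prod_{i\in E_a}\lambda_i\ \Big|\ 1\le a\le4\Big)\ \ \text{and}\ \
R=\widetilde R\big/(\xi_1\xi_2\xi_3\xi_4)^{u-s}\widetilde R.
\]

Consider the substitution
\[
x_{v_a}\longmapsto\xi_a,\qquad x_i\longmapsto\lambda_i\ \ (i\in E),\qquad x_w\longmapsto x_w\ \ (w\in H),
\]
with all other variables sent to zero. We claim that it defines a ring homomorphism $\Bbbk[\Gamma]/(\theta)\to R$. It kills each $\theta_i$ by construction. A nonface of $\Gamma$ contained in $T\cup E\cup H$ is a nonface of $\overline T*K*K'$. It therefore contains some $E_a$, or $s+1$ elements of $H$, or $u$ elements of every $E_a$. In the first two cases its monomial vanishes in $\widetilde R$. In the third case it vanishes in $R$, because $B^{s+1}=0$ and so a product of $u$ forms $\lambda_i$ with $i\in E_a$ is divisible by $\xi_a^{u-s}$. This proves the claim.

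Let $Q$ be the image of $L_\theta(\Gamma)$ in $R$. The vertices in $H$ are interior, so $Q$ contains $B^sR$. The $a$-th relation of $\widetilde R$ is a nonzero scalar multiple of a monic polynomial of degree $m+1$ in $\xi_a$. Thus $\widetilde R$ is a free $B$-module with $\pi_i$ generators in degree $i$, where
\[
\sum_i\pi_it^i=(1+t+\cdots+t^m)^4.
\]
The sequence $\pi_i$ is symmetric and unimodal about $2m$, and
\[
\pi_{2m}-\pi_{2m-1}=\binom{2m+2}{2}-4\binom{m+1}{2}=m+1.
\]

Put $j=2m+s=d/2+r$. Since $j-4(u-s)=9s-4$, the kernel of $\widetilde R\to R$ has dimension at most $\dim\widetilde R^{9s-4}\le D(b+b')$ in degree $j$. It follows that
\[
\dim Q^j\ge\pi_{2m}\,b-D(b+b').
\]
On the other hand, for $i<j$, we have
\[
\dim Q^i\le\dim\widetilde R^i\le\pi_{2m-1}\,b+\pi_{2m}\,b'.
\]
As $m\ge D$, these bounds give
\[
\dim Q^j-\dim Q^i\ge b-(D+\pi_{2m})\,b'\ \ \text{for all $i<j$.}
\]
By \eqref{eq:dense}, the right-hand side is positive once $n$ exceeds a bound that depends only on $s$ and $m$.

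Finally, let $N$ be the orthogonal complement of the kernel of $L_\theta(\Gamma)\to Q$ under the invariant pairing. Then $N$ is a graded submodule with $\dim N^{d-i}=\dim Q^i$ for all $i$, as required.
\end{proof}

\begin{remark}
The construction of $\Gamma$ is topological. We do not know whether the conclusion of Theorem~\ref{thmHeavy} can hold for a triangulation of a Euclidean simplex by Euclidean simplices.
\end{remark}

\section{Proof of the comparison theorem}\label{sec:proof}

We may assume that the vertices of $\Delta_\alpha$ outside $U_\alpha$ belong to none of the other spheres. Let $S$ be the polynomial ring over $\mathbb{K}$ with one variable for each vertex of $\Delta,\Delta_1,\ldots,\Delta_q$. We fix linear forms
\[
\eta=\sum_va_{0v}x_v\ \ \text{and}\ \ \theta_i=\sum_va_{iv}x_v\ \ \text{for $1\le i\le d$,}
\]
with algebraically independent coefficients, and we regard every $A(X)$ as a quotient of $S$.

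The algebraic $g$-theorem states the following \cite{Adi18,PP20}; for this formulation, see \cite[Theorem 1.3]{KX23} and \cite[Theorem D.2.1]{AH26}. For a homology sphere $\Delta$ of rank $d$, the algebra $A(\Delta)$ has Hilbert series $h(\Delta;t)$, it satisfies Poincar\'e duality with respect to an isomorphism $\deg\colon A^d(\Delta)\to\mathbb{K}$, and
\[
\eta^{d-2i}\colon A^i(\Delta)\longrightarrow A^{d-i}(\Delta)\ \ \text{is an isomorphism for all $i\le d/2$.}
\]
We need a standard consequence for the closed star $\st(w)$ of a vertex.

\begin{lemma}\label{lem:star}
Let $w$ be a vertex of a homology sphere $\Delta$ of rank $d$. Then $A(\st(w))$ satisfies Poincar\'e duality in degree $d-1$ and the hard Lefschetz property with respect to $\eta$, and
\[
A(\st(w))=A(\Delta)/\operatorname{ann}(x_w).
\]
\end{lemma}

\begin{proof}
Eliminating $x_w$ by means of $\theta_d$ presents $A(\st(w))$ as a quotient of the face ring of the link of $w$, which is a homology sphere of rank $d-1$. The images of $\eta,\theta_1,\ldots,\theta_{d-1}$ have coefficients $a_{iv}-a_{iw}a_{dv}/a_{dw}$. These are algebraically independent, so the first assertion is the $g$-theorem for the link.

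Multiplication by $x_w$ on $A(\Delta)$ factors through $A(\st(w))$. Since $\Delta$ has more than $d$ vertices, $x_w$ is nonzero in $A(\Delta)$, and Poincar\'e duality gives $x_wA^{d-1}(\Delta)\ne0$. Every nonzero homogeneous ideal of $A(\st(w))$ contains the part of degree $d-1$, so the map $A(\st(w))\to x_wA(\Delta)$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmComparison}]
Set $e=d-2k+1$, and write
\[
G(X)=A^{d-k}(X)\big/\eta^eA^{k-1}(X).
\]
This space has dimension $c_k(X)$, which equals $g_k(X)$ when $X$ is a homology sphere of rank $d$.

For $v\in C_\alpha$, the link of $v$ in $\Delta$ is contained in its link in $\Delta_\alpha$ by (C2) and (C3). By Lemma~\ref{lem:subsphere}, the vertex $v$ has the same star in both spheres. Let $Y_\alpha\subseteq S^{d-k}$ be the span of the monomials whose support is a face of $\Delta$ meeting $C_\alpha$. We then have exact sequences
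\[
\bigoplus_\alpha Y_\alpha\xrightarrow{\ \psi\ }G(\Delta)\longrightarrow G(\Delta\setminus C)\longrightarrow0
\]
and
\[
Y_\alpha\xrightarrow{\ \psi_\alpha\ }G(\Delta_\alpha)\longrightarrow G(\Delta_\alpha\setminus C_\alpha)\longrightarrow0.
\]
The theorem asserts that $\operatorname{rank}\psi\ge\sum_\alpha\operatorname{rank}\psi_\alpha$. It suffices to embed $\ker\psi$ in $\bigoplus_\alpha\ker\psi_\alpha$.

We first match the degree maps $\deg$ of $\Delta$ and $\deg_\alpha$ of $\Delta_\alpha$. For $v\in C_\alpha$, Lemma~\ref{lem:star} shows that the functionals $f\mapsto\deg(x_vf)$ and $f\mapsto\deg_\alpha(x_vf)$ on $S^{d-1}$ are nonzero and factor through the same one-dimensional space $A^{d-1}(\st(v))$. They are therefore proportional. Rescaling each monomial of $Y_\alpha$ by a nonzero constant, we obtain an automorphism $\varphi_\alpha$ of $Y_\alpha$ such that
\begin{equation}\label{eq:degrees}
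\deg(yf)=\deg_\alpha\big(\varphi_\alpha(y)f\big)\ \ \text{for all $y\in Y_\alpha$ and $f\in S^k$.}
\end{equation}

Let $y=\sum_\alpha y_\alpha$ be an element of $\ker\psi$, so that
\[
y=\eta^ez\ \ \text{in $A(\Delta)$ for some $z\in A^{k-1}(\Delta)$.}
\]
We will show that $\varphi_\alpha(y_\alpha)\in\ker\psi_\alpha$ for every $\alpha$. Let $w$ be a vertex of $\Delta$ that lies in none of the $U_\alpha$. By (C2), we have $x_wy=0$, so $\eta^ez$ vanishes in $A(\st(w))$. Since $e=(d-1)-2(k-1)$, Lemma~\ref{lem:star} implies that $x_wz=0$. Together with (C1), this shows that the functional
\[
\omega\colon S^{d-k+1}\longrightarrow\mathbb{K},\qquad f\longmapsto\deg(zf)
\]
vanishes on every monomial whose support is not a face of one of the complexes $\Delta[U_\alpha]$.

Let $\rho_\alpha\colon S\to S$ be the ring homomorphism that sets the variables outside $U_\alpha$ to zero, and put $\omega_\alpha=\omega\circ\rho_\alpha$. For homogeneous $p$ and $f$ of total degree $d-k+1$, with $f$ of positive degree, we have
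\begin{equation}\label{eq:projection}
\omega_\alpha(pf)=\omega\big(p\,\rho_\alpha(f)\big).
\end{equation}
Indeed, every monomial of $(p-\rho_\alpha(p))\,\rho_\alpha(f)$ involves both a vertex in $U_\alpha$ and a vertex outside $U_\alpha$.

Taking $p=\theta_i$ in \eqref{eq:projection}, we see that $\omega_\alpha$ vanishes on the multiples of the $\theta_i$. By (C3), it also vanishes on the monomials whose support is not a face of $\Delta_\alpha$. Hence $\omega_\alpha$ is a functional on $A^{d-k+1}(\Delta_\alpha)$, and Poincar\'e duality for $\Delta_\alpha$ provides $z_\alpha\in A^{k-1}(\Delta_\alpha)$ with
\[
\omega_\alpha(f)=\deg_\alpha(z_\alpha f)\ \ \text{for all $f\in S^{d-k+1}$.}
\]
Now take $p=\eta^e$ in \eqref{eq:projection}. For every $f\in S^k$, we get
\[
\deg_\alpha(\eta^ez_\alpha f)=\omega\big(\eta^e\rho_\alpha(f)\big)=\deg\big(y\,\rho_\alpha(f)\big)=\deg(y_\alpha f)=\deg_\alpha\big(\varphi_\alpha(y_\alpha)f\big).
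\]
The third equality holds because $k\ge1$ and, by (C2), each $y_\beta$ is annihilated in $A(\Delta)$ by the variables outside $U_\beta$. The fourth is \eqref{eq:degrees}. A second application of Poincar\'e duality gives $\varphi_\alpha(y_\alpha)=\eta^ez_\alpha$ in $A(\Delta_\alpha)$. Thus the automorphism $\bigoplus_\alpha\varphi_\alpha$ maps $\ker\psi$ into $\bigoplus_\alpha\ker\psi_\alpha$.
\end{proof}

\end{document}
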